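\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Ann}{Ann}

\title{Lie epimorphisms of rings without two-dimensional representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a unital ring with no unital homomorphism into $2\times2$ matrices
over a field. We prove that, for every ring $B$, every Lie epimorphism
$[A,A]\to[B,B]$ extends uniquely to a standard map $A\to B$, and that this
property characterizes such rings. No idempotents, semiprimeness or torsion
conditions are assumed. Bezushchak, Kashuba and Zelmanov proved the existence
of an extension for isomorphisms, assuming that $1$ is a sum of three
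orthogonal full idempotents. Our main tool is a transfer principle which allows
one to compute in $A$ as if it had a $3\times3$ Peirce decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Rings are associative. Rings and homomorphisms need not be unital unless we say
so. As in \cite{BKZ}, a map $A\to B$ is \emph{standard} if it equals
$\psi_1-\psi_2$, where $\psi_1$ is a homomorphism, $\psi_2$ is an
anti-homomorphism, and $\psi_1(A)\psi_2(A)=\psi_2(A)\psi_1(A)=0$. The problem of
describing the Lie isomorphisms $[A,A]\to[B,B]$ goes back to Herstein \cite{H}.

\subsection*{Previous results}
The strongest results I know are of three kinds.
\begin{enumerate}
\item \emph{Prime rings.} Following Martindale \cite{M1} and Bre\v sar
\cite{B}, Herstein's problems were solved for prime rings of characteristic
$\ne2$ by Beidar, Bre\v sar, Chebotar and Martindale \cite{BC,BBCM}, using
functional identities \cite{BCM}.
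\item \emph{Rings with idempotents.} Bezushchak, Kashuba and Zelmanov
\cite[Theorem 1]{BKZ} proved that if $1\in A$ is a sum of three orthogonal
idempotents $e_i$ with $Ae_iA=A$, then every Lie isomorphism $[A,A]\to[B,B]$
extends to a standard map.
\item \emph{Banach algebras.} Bre\v sar, Escolano, Peralta and Villena
\cite[Corollary 4.1]{BEPV} proved that a Lie epimorphism $A\to B$ is standard up
to a central summand, provided that $A,B$ are unital complex Banach algebras
with no quotient $\mathbb C$ or $M_2(\mathbb C)$ and that $B$ is semisimple.
\end{enumerate}
For \emph{Jordan} homomorphisms there is a theorem that needs neither
idempotents nor semiprimeness. Over a field of characteristic $\neq2$, a Jordan
homomorphism defined on a unital algebra with no nonzero commutative quotient is
the sum of a homomorphism and an anti-homomorphism. This is due to Bre\v sar and
Zelmanov \cite{BZ} for epimorphisms and to Cao Minh Nam \cite{N} in general. We
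prove a theorem of this kind for Lie maps, over $\Z$.

\subsection*{New results}
Consider the following condition on a unital ring $A$:
\begin{equation}\tag{$*$}
\text{there is no unital homomorphism $A\to M_2(K)$ with $K$ a field.}
\end{equation}

\begin{theorem}\label{main}
For a unital ring $A$ the following are equivalent.
\begin{enumerate}
\item[(a)] $A$ satisfies $(*)$.
\item[(b)] For every ring $B$, every Lie homomorphism of $[A,A]$ onto a Lie
ideal of $B$ extends to a unique standard map $A\to B$.
\item[(c)] For every ring $B$, every Lie epimorphism $[A,A]\to[B,B]$ extends to
a unique standard map $A\to B$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $A$ satisfy $(*)$ and let $B$ be any ring.
\begin{enumerate}
\item[(i)] The Lie rings $[A,A]$ and $[B,B]$ are isomorphic if and only if
$A\cong A_1\times A_2$ and $B\cong A_1\times A_2^{\op}\times D$ with $D$
commutative.
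\item[(ii)] Every Lie epimorphism $A\to B$ is the sum of a standard map and an
additive map into the centre of $B$ that vanishes on $[A,A]$.
\item[(iii)] Every Lie derivation of $[A,A]$ into a unital $A$-bimodule $M$
extends uniquely to a derivation $A\to M$.
\end{enumerate}
\end{corollary}

The ring $M_2(K)$ does not contain three nonzero orthogonal idempotents, so the
hypothesis of (2) implies $(*)$. Thus Theorem~\ref{main} contains (2), removes
the idempotents altogether, and replaces isomorphisms by epimorphisms.
Corollary~\ref{cor}(ii) removes the analytic and semisimplicity hypotheses
from (3). Corollary~\ref{cor}(iii) extends the unital case of
\cite[Theorem 3]{BKZ}. Unlike (1), the results allow nilpotent ideals and
characteristic $2$. We do not treat the non-unital, central-quotient or
involution versions of Herstein's problems.

Condition $(*)$ holds for every simple unital ring of dimension $>4$ over its
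centre, every Azumaya algebra of degree $\ge3$, and every Weyl algebra over a
field of characteristic $\ne2$. It passes to every ring that contains one of
these as a unital subring. Many such rings have no idempotents except $0$ and
$1$. Section~\ref{last} shows that even the existence of a standard extension
fails if only one-dimensional representations are excluded, or if $A$ is allowed
to be non-unital.

\subsection*{Method}
The new tool is Theorem~\ref{transfer}: a natural linear equation that is
solvable in all \emph{non-unital} rings with a full $3\times3$ Peirce
decomposition is solvable in every ring satisfying $(*)$. The theorem of
\cite{BKZ} is false for those non-unital rings, so it cannot simply be
transferred. We transfer several weaker statements instead, and use the identity
element of $A$ in between. From \cite{BKZ} we take the plan of first killing
products of orthogonal root elements and then working modulo the annihilator.

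We use Kaplansky's theorem \cite{K}: a simple unital algebra satisfying a
polynomial identity of degree $d$ has dimension at most $(d/2)^2$ over its
centre. We also use two standard facts. The ring $M_2(K)$ satisfies the standard
identity of degree $4$, and an algebra that is algebraic of bounded degree
satisfies a polynomial identity.

\section{The transfer principle}

Unmarked tensor products are over $\Z$. Products and commutators of additive
subgroups mean additive spans. Put $L_R=[R,R]$, and let $\Lambda(Y)$ be the free
ring without $1$ on a set $Y$.

A \emph{Peirce ring} is a ring $F=\bigoplus_{i,j=1}^3F_{ij}$ such that
\[
F_{ij}F_{jl}=F_{il},\qquad F_{ij}F_{kl}=0\quad(j\ne k).
\]
It need not contain nonzero idempotents. These are the idempotent Peirce
decompositions of \cite{V}.

A \emph{tensor functor} is a direct sum of functors
$R\mapsto X_1(R)\ot\dots\ot X_n(R)$ from rings to abelian groups, where $n\ge0$
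and each $X_i$ is $R\mapsto R$ or $R\mapsto L_R$. Tensor functors preserve
surjections and direct limits. A \emph{natural map} is an additive natural
transformation of tensor functors.

Let $\widetilde X$ be obtained from $X$ by replacing every $L_R$ by $R$. If
$\Lambda$ is a free ring, then $\Lambda$ and $L_\Lambda$ are free abelian
groups. Hence $X(\Lambda)$ is free abelian and embeds in
$\widetilde X(\Lambda)$. It is graded by the degrees in the generators. Natural
maps preserve this multigrading, since they commute with the substitutions
$y\mapsto2y$. A multilinear element of $X(\Lambda(x_1,\dots,x_m))$ defines, by
evaluation, a natural map $R^{\ot m}\to X(R)$.

\begin{theorem}[Transfer]\label{transfer}
Let $f\colon X'(R)\to X(R)$ and $g\colon R^{\ot m}\to X(R)$ be natural maps, and
put
\[
W(R)=\{\zeta\in R^{\ot m}: g(\zeta)\in f(X'(R))\}.
\]
Suppose that $W(F)=F^{\ot m}$ for every Peirce ring $F$. Let $A$ satisfy $(*)$,
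and let $\pi\colon\Lambda\to A$ be a surjection from a free ring. Then
$\pi^{\ot m}W(\Lambda)=A^{\ot m}$. In particular, $W(A)=A^{\ot m}$.
\end{theorem}

For a finite ordered set $I$ and a colouring $c\colon I\to\{1,2,3\}$, put
\[
P_c=\prod_{v<v',\ c(v)\ne c(v')}(s_v-s_{v'})\in\Z[s_v:v\in I].
\]
For $Q\in\Z[s_v:v\in I]$ and an element $t$ of a unital algebra, let $Q(t)$ be
the element of the $I$-fold tensor power of that algebra obtained by replacing
each monomial $\prod s_v^{n_v}$ by $\bigotimes t^{n_v}$. In particular, for
$a_j\in A$ and central indeterminates $\lambda_j$, we have
$Q(\sum\lambda_ja_j)\in A^{\ot I}[\lambda_1,\dots,\lambda_r]$.

\begin{lemma}\label{full}
Let $A$ satisfy $(*)$ and let $Q$ be a power of $P_c$. The coefficients of the
polynomials $Q(\sum_{j=1}^r\lambda_ja_j)$, for all $r$ and all $a_j\in A$,
generate $A^{\ot I}$ as a two-sided ideal.
\end{lemma}

\begin{proof}
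We first prove a standard fact, by an argument going back to \cite{M2}.
\emph{If a simple unital algebra $S$ with centre $K$ is generated by commuting
unital $K$-subalgebras $C$ and $D$, then $S\cong C\ot_KD$.} Consequently $C$ and
$D$ are simple with centre $K$.

Suppose that $\sum_{i=1}^nc_i\ot d_i$ is a nonzero element of the kernel of
$C\ot_KD\to S$, with $n$ minimal. The $c_i$ are linearly independent, and so are
the $d_i$. For $x\in C$ the shorter tensor
$\sum_{i\ge2}(c_1xc_i-c_ixc_1)\ot d_i$ lies in the kernel. Thus
$c_1xc_i=c_ixc_1$ for all $x\in C$, and hence for all $x\in S$. Fix $i$, write
$1=\sum_jx_jc_1y_j$, and put $\kappa=\sum_jx_jc_iy_j$. Then $\kappa xc_1=xc_i$
for all $x\in S$. It follows that $c_i=\kappa c_1$ and $[\kappa,S]Sc_1=0$, so
$\kappa\in K$. Therefore $n=1$. Now $c_1d_1=0$ gives $c_1Sd_1=0$, a
contradiction.

Suppose that the coefficients in the lemma lie in a maximal ideal. Extend
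scalars in the simple quotient to the algebraic closure $K$ of its centre, and
put $A_K=A\ot K$. We obtain a simple quotient $S$ of the $I$-fold tensor power
of $A_K$ over $K$. Its centre is $K$, and $Q(t)=0$ in $S$ for all $t\in A_K$. By
the fact above,
\[
S=\bigotimes_{v\in I}A_K/\mathfrak m_v\quad\text{over }K,
\]
where each factor is simple with centre $K$.

Fix distinct $\kappa_1,\kappa_2,\kappa_3\in K$. By $(*)$, a finite-dimensional
factor is $M_n(K)$ with $n\ge3$. In it choose a matrix $t_v$ that has all three
$\kappa_i$ as eigenvalues. In an infinite-dimensional factor choose $t_v$ with
$1,t_v,\dots,t_v^{\deg Q}$ linearly independent, which is possible by
Kaplansky's theorem. Make the same choice whenever two ideals $\mathfrak m_v$
coincide. By the Chinese remainder theorem, some $t\in A_K$ has image $t_v$ for
every $v$.

The image of $Q(t)$ lies in $\bigotimes_vK[t_v]\subseteq S$. In each
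finite-dimensional factor apply the character $t_v\mapsto\kappa_{c(v)}$ of
$K[t_v]$. No linear factor of $Q$ becomes zero, so $Q$ becomes a nonzero
polynomial of degree at most $\deg Q$ in the remaining variables. Its value at
the remaining $t_v$ is nonzero by their choice. This contradicts $Q(t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
The subgroups $W(R)$ are preserved by ring homomorphisms, and are multigraded
when $R$ is free.

\emph{Step 1: generic Peirce rings.}
Take a quiver with vertices $1,2,3$ and arrows $x_1,\dots,x_m$ with arbitrary
endpoints. Replace each arrow $i\to j$ by a path $i\to1\to2\to3\to j$ of four
new arrows, and iterate. Let $F_n$ be the path ring of the $n$th quiver, with
$\Z$-basis the paths of positive length. The replacements give homomorphisms
$F_n\to F_{n+1}$. The direct limit is a Peirce ring, because after one more step
any path passes through all three vertices in its interior. Hence, for large
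$n$, the image of $x_1\ot\dots\ot x_m$ lies in $W(F_n)$. Fix one $n\geq1$ that
works for all $9^m$ choices of endpoints.

Let $Y$ be the set of arrows of the $n$th quiver. Then $x_1,\dots,x_m$ become
words $w_1,\dots,w_m$ which together use each letter of $Y$ once. Put
$w=w_1\ot\dots\ot w_m\in\Lambda(Y)^{\ot m}$. A \emph{position} is one of the
$2m$ ends of these words or a gap between two consecutive letters. Let $V$ be
the set of positions and $I\subset V$ the set of gaps. The vertices of the
quiver give a colouring $c\colon V\to\{1,2,3\}$. Its restriction $c_0$ to $I$
does not depend on the initial choice of endpoints, and those choices give
\emph{all} extensions $c$ of $c_0$ to $V$.

Fix such a $c$. Call an ordered pair $(y,y')$ of distinct letters \emph{bad} if
$yy'$ is not a path. Since $\Lambda(Y)\to F_n$ is onto, there is
$\xi\in X'(\Lambda(Y))$ such that $\eta=g(w)-f(\xi)$ vanishes in $X(F_n)$, and
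hence in $\widetilde X(F_n)$. The kernel of
$\widetilde X(\Lambda(Y))\to\widetilde X(F_n)$ is spanned by the tensors of
words in which some word is not a path. Replace $\xi$ by its multilinear
component. Then $\eta$, viewed in $\widetilde X(\Lambda(Y))$, is a combination
of multilinear tensors of words, each containing a bad subword $yy'$.

\emph{Step 2: killing the bad terms.}
Take commuting variables $l_y,r_y$ $(y\in Y)$ and a new letter $t$, and put
$\Lambda'=\Lambda(Y\cup\{t\})$. To a monomial
$\prod l_y^{\alpha_y}r_y^{\beta_y}$ attach the homomorphism
\[
\Lambda(Y)\to\Lambda',\qquad y\mapsto t^{\alpha_y}yt^{\beta_y}.
\]
It induces a map on the values of every tensor functor. For $q\in\Z[l_y,r_y]$,
let $q_*$ be the corresponding linear combination of these induced maps. It
commutes with all natural maps.

If a multilinear tensor of words contains $yy'$, then its image under the above
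homomorphism depends on $\beta_y$ and $\alpha_{y'}$ only through their sum. So
$q_*$ kills this tensor whenever $r_y-l_{y'}$ divides $q$. Therefore, for every
multiple $q$ of
\[
D_c=\prod_{(y,y')\text{ bad}}(r_y-l_{y'}),
\]
we have $q_*\eta=0$ in $X(\Lambda')\subseteq\widetilde X(\Lambda')$, and so
$q_*w\in W(\Lambda')$.

For $Q\in\Z[s_v:v\in V]$ define $Q*w$ linearly, letting $\prod s_v^{n_v}$ insert
$t^{n_v}$ at each position $v$. Then $q_*w=\rho(q)*w$, where the surjective ring
homomorphism $\rho$ sends $l_y$ and $r_y$ to the variables of the positions
immediately left and right of $y$. Each factor of $\rho(D_c)$ is $s_v-s_{v'}$
with $c(v)\ne c(v')$, and each unordered pair $\{v,v'\}$ occurs at most twice.
So $\rho(D_c)$ divides $P_c^2$. Consequently
\[
Q*w\in W(\Lambda')\quad\text{for all }Q\in\mathfrak a,
\]
where $\mathfrak a\subseteq\Z[s_v:v\in V]$ is the ideal generated by the $P_c^2$
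for all extensions $c$ of $c_0$.

\emph{Step 3: freeing the ends.}
Let $\mathfrak p$ be a prime ideal of $\Z[s_v:v\in V]$ not containing $P_{c_0}$.
Call $v,v'$ equivalent if $s_v-s_{v'}\in\mathfrak p$. Equivalent gaps have the
same colour, so $c_0$ extends to a colouring $c$ that is constant on equivalence
classes. Then $P_c\notin\mathfrak p$, so
$\mathfrak a\not\subseteq\mathfrak p$. Thus $P_{c_0}$ lies in the radical of
$\mathfrak a$, and some power $Q$ of $P_{c_0}$ satisfies $Q*w\in W(\Lambda')$.
This $Q$ involves only the gaps.

\emph{Step 4: conclusion.}
Let $J$ be the set of $\tau\in A^{\ot I}$ with the following property: for all
values in $A$ of the letters of $Y$, inserting the tensor factors of $\tau$ into
the gaps of $w$ gives an element of $\pi^{\ot m}W(\Lambda)$. This is a two-sided
ideal, because every gap has a letter on each side to absorb multipliers.

Substitute $t_1+\dots+t_r$ for $t$ in $Q*w$. The multihomogeneous components of
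the result still lie in $W$, and every homomorphism from a free ring to $A$
lifts to $\Lambda$. Hence $J$ contains all the coefficients in
Lemma~\ref{full}, so $1\in J$. Now give the first letter of each $w_i$ an
arbitrary value $a_i$ and all other letters the value $1$. This shows that
$a_1\ot\dots\ot a_m\in\pi^{\ot m}W(\Lambda)$.
\end{proof}

\section{Computations in Peirce rings}

For any ring $R$, let $T(L_R)=\Z\oplus T^+(L_R)$ be the tensor ring of $L_R$. It
acts on every $L_R$-module, in particular on $L_R\ot L_R$ with the adjoint
action. We write this action with a dot. Put $R^1=\Z\oplus R$ and
$R^e=R^1\ot(R^1)^{\op}$, so that $(a\ot b)(a'\ot b')=aa'\ot b'b$. Define ring
homomorphisms by their values on $x\in L_R$:
\begin{align*}
\delta&\colon T(L_R)\to R^e, & \delta(x)&=x\ot1-1\ot x,\quad\delta(1)=1\ot 1,\\
\theta=(\theta_1,\theta_2)&\colon T^+(L_R)\to R\times R^{\op}, &
\theta(x)&=(x,-x).
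\end{align*}
We identify $R^{\op}$ with $R$ as an additive group, so
$\theta(x\ot y)=(xy,yx)$. A Lie homomorphism $\varphi$ from $L_R$ to a ring is
always extended multiplicatively to $T^+(L_R)$. Finally,
$\Ann C=\{c\in C:cC=Cc=0\}$.

In this section $F$ is a Peirce ring and $L=L_F$. A \emph{root element} is an
element of some $F_{ij}$ with $i\ne j$. Grade $F$ by $\Z^3$, giving $F_{ij}$
degree $\epsilon_i-\epsilon_j$. For distinct $i,j,k$ we have
$F_{ij}=[F_{ik},F_{kj}]$. Together with the identity $[ab,c]=[a,bc]+[b,ca]$,
this gives
\[
L=L_0\oplus\bigoplus_{i\ne j}F_{ij},\qquad
L_0=\sum_{i\neq j}[F_{ij},F_{ji}]=[F_{31},F_{13}]+[F_{23},F_{32}].
\]
So $L$ is spanned by commutators of root elements. It is generated by
$F_{12},F_{23},F_{31}$ as a Lie ring, and by $F_{12}$ as a Lie ideal.

We use two symmetries. One is permutation of the indices. The other,
\emph{reflection}, replaces $F$ by $F^{\op}$ with $(F^{\op})_{ij}=F_{ji}$ and
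identifies the two Lie rings by $x\mapsto-x$. It interchanges $\theta_1$ and
$\theta_2$, and preserves $\delta$ up to the flip of the factors of $F^e$.

Call $x\ot y\in L\ot L$ \emph{special} if $x\in F_{ij}$ and $y\in F_{kl}$ are
root elements with $i=k$ or $j=l$. Equivalently, $j\neq k$ and $l\ne i$. Let $S$
be the $L$-submodule generated by the special tensors, and let
$N=(L\ot L)\cap\ker\theta$. Both are graded submodules invariant under the flip,
and $S\subseteq N$.

\begin{lemma}\label{LN}
$L\cdot N\subseteq S$.
\end{lemma}

\begin{proof}
Let $n\in N$ be homogeneous. If its degree is neither $0$ nor some
$\epsilon_i-\epsilon_j$, then $n$ is a sum of special tensors.

Suppose that the degree is $\epsilon_1-\epsilon_2$. Then
\[
n\in F_{13}\ot F_{32}+F_{32}\ot F_{13}+L_0\ot F_{12}+F_{12}\ot L_0 .
\]
Let $x\in F_{12}$, and let $(p,q)$ lie in $F_{13}\times F_{31}$ or in
$F_{32}\times F_{23}$. Then $p\ot x$ is special, so
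$[q,p]\ot x+p\ot[q,x]\in S$. By these relations and their flips,
$n\equiv n'+n''\pmod S$ with $n'\in F_{13}\ot F_{32}$ and
$n''\in F_{32}\ot F_{13}$. Since $\theta_2(n')=\theta_1(n'')=0$, both $n'$ and
$n''$ lie in $N$. By the flip it suffices to treat $n'=\sum p\ot q$, where
$p\in F_{13}$, $q\in F_{32}$ and $\sum pq=0$.
\begin{itemize}
\item For $w\in F_{12}$ we have $w\cdot n'=0$.
\item For $w\in F_{31}$, applying $p$ to the special tensor $w\ot q$ gives
$w\cdot(p\ot q)=[w,p]\ot q\equiv w\ot pq\pmod S$.
\item For $w\in F_{23}$, applying $q$ to the special tensor $p\ot w$ gives
$w\cdot(p\ot q)=p\ot[w,q]\equiv-pq\ot w\pmod S$.
\end{itemize}
In each case $w\cdot n'\in S$. These $w$ generate $L$, so
$L\cdot n'\subseteq S$.

Finally, suppose that $n$ has degree $0$. By the previous case,
$x\cdot(y\cdot n)\in S$ for all root elements $x,y$. Hence $[x,y]\cdot n\in S$,
and such commutators span $L$.
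\end{proof}

\begin{lemma}\label{sandwich}
For $x,y\in L$ and $a,b\in F$ there is $u\in T(L)$ such that
\[
\delta(u)=\delta(x)(a\ot b)\delta(y)\qquad\text{and}\qquad
u\cdot S\subseteq(\ker\delta)\cdot L\cdot(L\ot L).
\]
\end{lemma}

\begin{proof}
Put $E=\delta(T(L))$. For $i\neq l$ and $j\ne k$ put
$H_{(i,l),(j,k)}=F_{ij}\ot F_{kl}\subseteq F^e$, and let $H$ be the sum of these
blocks. We have $H_{\gamma\beta}H_{\beta\alpha}=H_{\gamma\alpha}$, and the other
products of blocks are zero. In particular $H^2=H$.

\emph{Step 1: $H\subseteq E$ and $\delta(L)(F\ot F)\delta(L)\subseteq EHE$.}
Direct multiplication gives
\begin{equation}\label{cab}
\delta(c)\delta(a)\delta(b)=b\ot ac\qquad(a\in F_{12},\ b\in F_{13},\
c\in F_{23}).
\end{equation}
Hence $H_{(i,j),(j,i)}\subseteq E$ for all $i\ne j$. For distinct $i,l,k$ we have
\[
\delta(F_{ki})H_{(i,l),\alpha}=H_{(k,l),\alpha},\qquad
\delta(F_{lk})H_{(i,l),\alpha}=H_{(i,k),\alpha}.
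\]
These moves connect all six pairs $(i,l)$, so $H\subseteq E$.

Let $x,y$ be root elements. The formula $\delta(x)(a\ot b)=xa\ot b-a\ot bx$ shows
that left multiplication by $\delta(x)$ takes a component $F_{ij}\ot F_{kl}$ with
$i=l$ into components with $i\ne l$, keeping $j,k$. Likewise, right
multiplication by $\delta(y)$ takes a component with $j=k$ into components with
$j\ne k$, keeping $i,l$. Thus $\delta(x)(F\ot F)\delta(y)\subseteq EHE$. This
extends to all $x,y\in L$, since root elements generate $L$.

\emph{Step 2: reduction.}
Consider the $E$-module
\[
M=L\cdot(L\ot L)\big/(\ker\delta)\cdot L\cdot(L\ot L).
\]
We have $S\subseteq L\cdot(L\ot L)$. Indeed, for $p\in F_{13}$ and $q\in F_{32}$
the tensor $pq\ot z$ equals $p\cdot(q\ot z)$ if $z\in F_{12}+F_{13}$, and equals
$-q\cdot(p\ot z)$ if $z\in F_{32}$. Let $M_0$ be the largest submodule of $M$
killed by $H$, and put $M'=M/M_0$. Since $H^2=H$, no nonzero submodule of $M'$
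is killed by $H$. By Step 1 it suffices to prove that special tensors vanish in
$M'$.

\emph{Step 3: an element of $M'$ killed by $F_{12},F_{13},F_{23},F_{32}$ is
zero.}
The group $U$ of such elements is stable under $L_0$. Put
$\mathfrak n=F_{21}+F_{31}$, an abelian Lie subring. Commuting factors shows
that the submodule generated by $U$ is
$U'=\sum_{r\ge0}\delta(\mathfrak n)^rU$. For $v,v'\in\mathfrak n$ we have
$\delta(v)\delta(v')=-v\ot v'-v'\ot v$. Moreover, for $i\in\{2,3\}=\{j,k\}$,
\[
F_{i1}\ot F_{j1}=(F_{i1}\ot F_{k1})\,\delta(F_{jk})\subseteq E\,\delta(F_{jk}).
\]
So $\delta(\mathfrak n)^2$ kills $U$, and therefore kills $U'$. The annihilator
of $U'$ is an ideal of $E$. It contains $\delta(a)\delta(c)\delta(b)=-ac\ot b$
for $a\in F_{32}$, $c\in F_{21}$, $b\in F_{31}$. Thus it contains one block of
$H$, and hence all of $H$. It follows that $U'=0$.

\emph{Step 4: special tensors vanish in $M'$.}
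Take $a,b,c$ as in \eqref{cab}, take $p\in F_{13}$ and $q\in F_{31}$, and put
$h=[p,q]$. By \eqref{cab},
\[
\delta(h)\delta(c)\delta(a)\delta(b)
=\delta(c)\delta(a)\delta(pqb)+\delta(cqp)\delta(a)\delta(b).
\]
Let $y\in F_{31}$ and $z\in F_{12}$. Then $y\ot z\in L\cdot(L\ot L)$, because
$F_{31}=[F_{32},F_{21}]$ and $[F_{32},z]=0$. Put $x=bya\in F_{12}$, so that
$a\cdot b\cdot(y\ot z)=-x\ot z$. Applying the last display to $y\ot z$ gives,
in $M$,
\[
h\cdot c\cdot(x\ot z)=c\cdot(pqx\ot z)+(cqp)\cdot(x\ot z).
\]
On the other hand, $[h,c]=cqp$ and $h\cdot(x\ot z)=pqx\ot z+x\ot pqz$. Comparing,
we get $c\cdot(x\ot pqz)=0$ in $M$. The tensors $bya\ot pqz$ span
$F_{12}\ot F_{12}$, so $F_{23}$ kills the image of $F_{12}\ot F_{12}$. The groups
$F_{12},F_{13},F_{32}$ commute with $F_{12}$ and kill it too. By Step 3 and
symmetry, $F_{ij}\ot F_{ij}$ vanishes in $M'$ for all $i\ne j$.

Now $F_{12}\ot F_{13}$ is killed by $F_{12}$ and $F_{13}$. It is mapped into
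$F_{13}\ot F_{13}$ by $F_{23}$, and into $F_{12}\ot F_{12}$ by $F_{32}$. By
Step 3 it vanishes in $M'$. The remaining special tensors are obtained by
permutation and reflection.
\end{proof}

We next encode special tensors by a single expression that makes sense in every
ring. In the free ring on $t,a,b$, put $a'=[t,a]$, $b'=[t,b]$ and
\[
\nu_0(t;a,b)=ta'\ot tb'-ta't\ot b'-a'\ot tb't+a't\ot b't .
\]
Every tensor factor is a commutator, since $t^i[t,a]t^j=[t,t^iat^j]$. Also
$\theta(\nu_0)=0$. Let $\nu(t_1,\dots,t_4;a,b)$ be the multilinear component of
$\nu_0(t_1+\dots+t_4;a,b)$. It defines a natural map
$R^{\ot6}\to L_R\ot L_R$ with $\theta\nu=0$.

\begin{lemma}\label{nu}
For distinct $i,j,k$, the span of the values of $\nu$ on $F$ contains
$F_{ij}\ot F_{ik}$ and $F_{ji}\ot F_{ki}$.
\end{lemma}

\begin{proof}
Let $l_1,r_1,l_2,r_2$ denote left and right multiplication by $t$ in the two
tensor factors. Then
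\[
\nu_0=(l_1-r_1)(l_1-r_2)(l_2-r_1)(l_2-r_2)(a\ot b).
\]
So $\nu$ is a combination of terms $uav\ot u'bv'$, where $u,v,u',v'$ are words
of length at most $2$ which together use each of $t_1,\dots,t_4$ once. Take
\[
t_1\in F_{12},\quad t_2\in F_{23},\quad t_3\in F_{22},\quad t_4\in F_{33},\quad
a\in F_{32},\quad b\in F_{13}.
\]
The value of $\nu$ has degree $2\epsilon_1-\epsilon_2-\epsilon_3$. In this degree
$L\ot L$ and $F\ot F$ coincide, so we may compute in $F\ot F$.

None of the six elements has second index $1$. So in a nonzero term $t_1$ is the
first letter of $u$ or $u'$, and $u'$, which precedes $b$, is empty. The length
bound now forces $u=t_1t_2$, and then $v=t_3$ and $v'=t_4$. The coefficient of
$l_1^2r_1r_2$ is $1$, so the value is $t_1t_2at_3\ot bt_4$. These tensors span
$F_{12}\ot F_{13}$. The other cases follow by permutation and reflection, since
$\nu_0$ is unchanged when all words are reversed.
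\end{proof}

\begin{lemma}\label{envelope}
Let $\varphi\colon L\to C$ be a Lie homomorphism into a ring $C$ generated by
$\varphi(L)$. If $\varphi$ maps all values of $\nu$ into the centre of $C$, then
$\varphi(\ker\theta)\subseteq\Ann C$.
\end{lemma}

\begin{proof}
Since $L=[L,L]$, we have $C=C^2$, so $C/\Ann C$ has zero annihilator. We may
therefore assume $\Ann C=0$. Write $\bar x=\varphi(x)$.

\emph{Step 1: $\bar x\bar y=0$ for special $x\ot y$.}
Let $x\in F_{12}$, $y\in F_{13}$, $w\in F_{32}$. By Lemma~\ref{nu},
$0=[\bar x\bar y,\bar w]=\bar x\,\overline{yw}$. Hence $\varphi(F_{ij})^2=0$ for
$i\ne j$. For any other special tensor $x\ot y$, with $x\in F_{ij}$, the element
$c=\bar x\bar y$ is central by Lemma~\ref{nu}. So $\{z\in L:\bar zc=0\}$ is a Lie
ideal of $L$. It contains $F_{ij}$, so it equals $L$, and $c\in\Ann C=0$. The
rest of the proof uses the hypothesis on $\nu$ only through this step.

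\emph{Step 2: a map $\psi$ on root elements.}
Let $m=\sum\bar p\bar q$ and $x=\sum pq$, with $p\in F_{13}$ and $q\in F_{32}$.
Then $\bar x=m-\sum\bar q\bar p$, and Step 1 gives
\begin{align*}
\bar wm&=\bar w\bar x\quad(w\in F_{31}),&
\bar wm&=0\quad(w\in F_{12}+F_{13}+F_{23}),\\
m\bar w&=\bar x\bar w\quad(w\in F_{23}),&
m\bar w&=0\quad(w\in F_{12}+F_{31}).
\end{align*}
Also $\bar wm=0$ for $w\in F_{32}$, because
$\bar w\bar p\bar q=-\overline{pw}\,\bar q+\bar p\bar w\bar q=0$.

If $x=0$, then $m\in\Ann C=0$, since $F_{12},F_{23},F_{31}$ generate $L$. So for
distinct $i,j,k$ there is a well-defined additive map
\[
\psi\colon F_{ij}\to C,\qquad \psi(pq)=\bar p\bar q\quad(p\in F_{ik},\ q\in F_{kj}).
\]
For $x\in F_{ij}$ the formulas above say that
\begin{align}
\bar w\psi(x)&=\psi(wx)&&\text{for root elements $w$ of degree
$\ne\epsilon_j-\epsilon_i$},\label{left}\\
\psi(x)\bar w&=\psi(xw)&&\text{for $w$ in $F_{ij}$, $F_{jk}$ or $F_{ki}$}.
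\label{right}
\end{align}
We claim further that
\begin{equation}\label{two}
\bar v\bar w\psi(x)=\psi(vwx)\qquad\text{for $w\in F_{ji}$ and all root elements $v$.}
\end{equation}
Take $(i,j)=(1,2)$. If $v$ is in $F_{21}$, $F_{23}$ or $F_{31}$, both sides
vanish by Step 1. If $v$ is in $F_{13}$ or $F_{32}$, write
$\bar v\bar w=\overline{[v,w]}+\bar w\bar v$ and use \eqref{left}. If $v=pq$ with
$p\in F_{13}$ and $q\in F_{32}$, write $\bar v=\bar p\bar q-\bar q\bar p$ and use
the two cases just proved together with \eqref{left}. This proves \eqref{two}.

\emph{Step 3: conclusion.}
Let $x\in F_{ij}$ be a root element and let $u\in T^+(L)$ be homogeneous. We
claim that
\begin{equation}\label{word}
\varphi(u)\psi(x)=\psi(\theta_1(u)x)\qquad\text{if }\deg u+\deg x\ne0 .
\end{equation}
Both $\varphi$ and $\theta_1$ respect Lie brackets, so we may assume that
$u=v_1\ot\dots\ot v_n$ with root elements $v_r$. Induct on $n$. If
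$\deg v_2+\dots+\deg v_n+\deg x\neq0$, use the induction hypothesis and
\eqref{left}. Otherwise $n\ge2$, and we use the induction hypothesis for
$v_3,\dots,v_n$ and then \eqref{two}. This proves \eqref{word}.

Now let $\theta_1(u)=0$, and put $m=\varphi(u)\psi(x)$. If
$\deg u+\deg x\ne0$, then $m=0$ by \eqref{word}. If $\deg u+\deg x=0$, then
\eqref{word} gives $\bar vm=0$ for all root elements $v$. Also \eqref{right} and
\eqref{word} give $m\bar w=0$ for $w$ in $F_{ij}$, $F_{jk}$ or $F_{ki}$. So
$m\in\Ann C=0$ in this case too.

Thus $\varphi(\ker\theta_1)\varphi(F_{ik})\varphi(F_{kj})=0$ for distinct
$i,j,k$. By reflection,
$\varphi(\ker\theta_2)\varphi(F_{kj})\varphi(F_{ik})=0$. Since
$F_{ij}=[F_{ik},F_{kj}]$, it follows that $\varphi(\ker\theta)C=0$. Apply the
same result to $-\varphi\colon L\to C^{\op}$. The anti-automorphism of $T^+(L)$
extending $x\mapsto-x$ preserves $\ker\theta$, so we obtain
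$C\varphi(\ker\theta)=0$.
\end{proof}

\begin{lemma}\label{hpoly}
There is a multilinear polynomial $h=h(y_1,\dots,y_7)$ with the following
properties, where $R=\Lambda(x,y_1,\dots,y_7)$.
\begin{enumerate}
\item[(i)] $h\in[L_R,L_R]$, and the values of $h$ on any Peirce ring $F$ span
$L_F$.
\item[(ii)] Each of $(xh,0)$, $(hx,0)$, $(0,xh)$, $(0,hx)$ is the image under
$\theta$ of a multilinear element of $T^+(L_R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma(t_1,t_2,t_3;a,b)$ be the full linearization in $t$ of
\[
\gamma_0=\big[[t,a][t,b],t\big]=\sum_{\{i,j,k\}=\{0,1,2\}}\pm\,t^iat^jbt^k .
\]
Put $h=[[y_1,y_2],\gamma(y_3,\dots,y_7)]$.

(i) Take $t_1\in F_{12}$, $t_2\in F_{23}$, $t_3\in F_{22}$, $a\in F_{31}$,
$b\in F_{12}$. No $t_r$ has second index $1$. So in a nonzero term of $\gamma$
nothing stands between $a$ and $b$, and $t_1$ comes first. At most two letters
precede $a$, so $\gamma=\pm t_1t_2abt_3$. By symmetry, the span of the values of
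$\gamma$ contains all root elements. This gives (i).

(ii) For any ring $R$ let $J(R)$ be the set of $r\in R$ such that $(r,0)$ and
$(0,r)$ lie in the image of $\theta$. It is stable under left and right
multiplication by $L_R$. It is also a Lie ideal of $R$, since $\theta$ commutes
with the action of derivations of $R$. With $a'=[t,a]$ and $b'=[t,b]$, we have
\[
\theta(a'\ot b't-ta'\ot b')=(\gamma_0,0),
\]
and the flipped tensor maps to $(0,\gamma_0)$. For a free ring $J$ is
multigraded, so $\gamma\in J$. For $y=[y_1,y_2]$, the identities
\[
x[y,\gamma]=[xy,\gamma]-[x,\gamma]y,\qquad
[y,\gamma]x=[yx,\gamma]-y[x,\gamma],
\]
familiar from Herstein's theory of Lie ideals, show that $xh,hx\in J$. Now take
the multilinear components of preimages.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{(a) implies (b)}
Put $L=L_A$. Let $\varphi\colon L\to B$ be a Lie homomorphism whose image is a
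Lie ideal of $B$, and let $C$ be the subring generated by $\varphi(L)$.

\emph{Step 1: first consequences of transfer.}
Apply Theorem~\ref{transfer} with $f=h$ and $g=[x_1,x_2]$. By
Lemma~\ref{hpoly}(i), the values of $h$ on $A$ span $L$. In particular $L=[L,L]$,
and so $C=C^2$. The quotient of $A$ by the ideal $AL=LA$ is commutative, hence
zero by $(*)$. Lemma~\ref{hpoly}(ii) now shows that
\begin{equation}\label{onto}
\theta\colon T^+(L)\to A\times A^{\op}\quad\text{is surjective.}
\end{equation}

Next apply Theorem~\ref{transfer} with $f=\delta$ and
$g=\delta([x_1,x_2])(x_3\ot x_4)\delta([x_5,x_6])$, using Lemma~\ref{sandwich}.
We get $\delta(x)(a\ot b)\delta(y)\in\delta(T(L))$ for all $x,y\in L$ and
$a,b\in A$. So the operator $w\mapsto[x,a[y,w]b]$ on $L$ preserves every Lie
ideal of $L$, in particular the kernel of $\varphi\colon L\to B$. It therefore
induces an operator $\sigma(x,a,b,y)$ on $\varphi(L)$, additive in each of
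$x,a,b,y$.

\emph{Step 2: $\varphi$ maps the values of $\nu$ into the centre of $C$.}
Define a natural map
\begin{gather*}
f=(f_1,f_2)\colon T(L_R)\ot L_R^{\ot3}\to(R^e\ot L_R^{\ot3})\oplus L_R^{\ot2},\\
f(u\ot z\ot w)=\big(\delta(u)\ot z\ot w,\ u\cdot(z\cdot w)\big)
\qquad(z\in L_R,\ w\in L_R^{\ot2}).
\end{gather*}
Let $g=(g_1,0)$, where
\[
g_1=\delta(x)(a\ot b)\delta(y)\ot z\ot\nu .
\]
Here $x,y,z$ are commutators of two variables each, $a,b$ are variables, and
$\nu$ has six further variables. So $g$ is defined on $R^{\ot14}$.

In a Peirce ring, $z\cdot\nu\in S$ by Lemma~\ref{LN}. Lemma~\ref{sandwich} then
gives $u$ with $\delta(u)=\delta(x)(a\ot b)\delta(y)$ and
$u\cdot(z\cdot\nu)=\sum_iu_i\cdot(z_i\cdot w_i)$, where $\delta(u_i)=0$. The
value of $g$ is thus $f(u\ot z\ot\nu-\sum_iu_i\ot z_i\ot w_i)$. Hence
Theorem~\ref{transfer} applies to $f$ and $g$.

Choose a surjection $\pi\colon\Lambda\to A$ from a free ring, and extend it
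unitally to $\Lambda^1$. Let $\varphi'\colon T^+(L_\Lambda)\to C$ be induced by
$\varphi\pi$. The group $L_\Lambda^{\ot3}$ is free abelian and $\varphi(L)$ is a
Lie ideal. So there is an additive map $\mu\colon L_\Lambda^{\ot3}\to L$ with
\[
\varphi(\mu(z\ot w))=[\varphi'(z),\varphi'(w)]=\varphi'(z\cdot w).
\]
Define $e\colon\Lambda^e\ot L_\Lambda^{\ot3}\to A$ by
$e((r\ot s)\ot v)=\pi(r)\mu(v)\pi(s)$. Then
$ef_1(u\ot z\ot w)=\pi(u)\cdot\mu(z\ot w)$ lies in $L$. Since $\varphi$ is a Lie
homomorphism, $\varphi ef_1=\varphi'f_2$. It follows that
$\varphi eg_1(\zeta)=0$ for all $\zeta\in W(\Lambda)$.

On the other hand, $\varphi eg_1=\Phi\circ\pi^{\ot14}$, where
$\Phi\colon A^{\ot14}\to C$ is given by
\[
\Phi=\sigma(x,a,b,y)\big([\varphi(z),\varphi(\nu)]\big).
\]
Since $\pi^{\ot14}W(\Lambda)=A^{\ot14}$, we conclude that $\Phi=0$. Now put
$a=b=1$. This gives
\[
[\varphi(x),[\varphi(y),[\varphi(z),\varphi(\nu)]]]=0\qquad(x,y,z\in L).
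\]
As $L=[L,[L,L]]$, the element $\varphi(\nu)$ commutes with $\varphi(L)$, and
hence with $C$.

\emph{Step 3: if $\omega\in T^+(L_{\Lambda(x_1,\dots,x_m)})$ is multilinear and
$\theta(\omega)=0$, then $\varphi$ maps all values of $\omega$ on $A$ into
$\Ann C$.}
Let $\mathfrak r(R)$ be the ideal of $T(L_R)$ generated by the elements
\[
x\ot y-y\ot x-[x,y],\qquad z\ot n-n\ot z,
\]
where $x,y,z\in L_R$ and $n$ is a value of $\nu$. It is the image of a natural
map from
\[
T(L_R)\ot\big(L_R^{\ot2}\oplus(L_R\ot R^{\ot6})\big)\ot T(L_R).
\]
For a Peirce ring $F$, apply Lemma~\ref{envelope} to the map
$L_F\to T^+(L_F)/\mathfrak r(F)$. It shows that all values of
$\omega\ot[x_{m+1},x_{m+2}]$ and of $[x_{m+1},x_{m+2}]\ot\omega$ lie in
$\mathfrak r(F)$. By Theorem~\ref{transfer} the same holds for $A$. By Step 2,
$\varphi(\mathfrak r(A))=0$, which proves the claim.

\emph{Step 4: the extension.}
By Lemma~\ref{hpoly}(ii), choose multilinear $G_1(x;\mathbf y)$ and
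$G_2(x;\mathbf y)$ with $\theta(G_1)=(xh,0)$ and $\theta(G_2)=(0,hx)$, where
$\mathbf y=(y_1,\dots,y_7)$. For $w=[x_1,x_2]\ot\dots\ot[x_{2n-1},x_{2n}]$, the
element
\[
w\ot h(\mathbf y)-G_1(\theta_1(w);\mathbf y)+G_2(\theta_2(w);\mathbf y)
\]
is multilinear and lies in $\ker\theta$. By Step 3 and additivity,
\[
\varphi(w)\varphi(h(\mathbf y))\equiv
\varphi\big(G_1(\theta_1(w);\mathbf y)\big)
-\varphi\big(G_2(\theta_2(w);\mathbf y)\big)\pmod{\Ann C}
\]
for all $w\in T^+(L)$ and $\mathbf y\in A^7$. If $\theta(w)=0$, this gives
$\varphi(w)\varphi(L)\subseteq\Ann C$, and so $\varphi(w)C=\varphi(w)C^2=0$. The
same argument with $h\ot w$ and preimages of $(hx,0)$ and $(0,xh)$ gives
$C\varphi(w)=0$. Thus $\varphi(\ker\theta)\subseteq\Ann C$.

By \eqref{onto}, $C/\Ann C$ is a quotient of $A\times A^{\op}$, so it is unital.
Let $\varepsilon\in C$ lift its identity. Then $(\varepsilon c-c)c'=0$ for all
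$c,c'\in C$, so $\varepsilon$ is a left identity of $C^2=C$. Hence $\Ann C=0$.

Therefore $\varphi=\chi\theta$ for a surjective homomorphism
$\chi\colon A\times A^{\op}\to C$. Put $\psi_1(a)=\chi(a,0)$ and
$\psi_2(a)=\chi(0,a)$. Then $\psi_1-\psi_2$ is a standard map extending
$\varphi$. Conversely, any standard extension $\psi_1'-\psi_2'$ defines a
homomorphism $\chi'(a,b)=\psi'_1(a)+\psi'_2(b)$ with $\chi'\theta=\varphi$. By
\eqref{onto}, $\chi'=\chi$. This proves (b).

\subsection*{The other implications}
Clearly (b) implies (c). Suppose that (a) fails. Then a nonzero quotient of $A$
satisfies the standard identity of degree $4$. By Kaplansky's theorem there is a
surjection $p\colon A\to B$, where $B$ is a field or a quaternion algebra. If
$B$ is a field, then $p$ and $0$ are distinct standard maps that agree on
$[A,A]$. If $B$ is a quaternion algebra, then $b\mapsto\operatorname{trd}(b)-b$
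is an anti-automorphism, where $\operatorname{trd}$ is the reduced trace. So $p$
and $p-\operatorname{trd}\circ p$ are distinct standard maps that agree on
$[A,A]$. In both cases (c) fails. \qed

\section{Consequences and sharpness}\label{last}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\varphi\colon L=[A,A]\to[B,B]$ be a Lie epimorphism, and keep the notation
above. Then $C=\psi_1(A)\times\psi_2(A)$ is unital. The Lie ideal $\varphi(L)$ is
perfect. For $u,v\in\varphi(L)$ and $b\in B$ we have
$b[u,v]=[bu,v]-[b,v]u\in C$, and similarly $[u,v]b\in C$. So $C$ is an ideal of
$B$. Being unital, it is a direct factor: $B=C\times D$. The ring $D$ is
commutative because $[B,B]\subseteq C$.

(i) Put $I_r=\ker\psi_r$. From $\psi_1([x,y])=[\psi_1(x),\varphi(y)]$ for
$x,y\in L$, we get $\psi_1(L)\subseteq\varphi(L)$. If $\psi_1(x)=\varphi(y)$, then
$x-y\in I_1$ and $y\in I_2$. Thus $L\subseteq I_1+I_2$, and so $I_1+I_2=A$.

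Suppose that $\varphi$ is injective, and put $I=I_1\cap I_2$. Then
$[I,A]\subseteq I\cap L=0$, so $I$ is a central ideal and $IL=0$. As $LA=A$, we
get $I=0$. Hence $A\cong A/I_1\times A/I_2$ and
$C\cong A/I_1\times(A/I_2)^{\op}$. The converse is clear.

(ii) Let $\Psi\colon A\to B$ be a Lie epimorphism, and let $\Theta$ be the
standard extension of $\varphi=\Psi|_L$. For $a\in A$ and $x\in L$,
\[
[\Psi(a)-\Theta(a),\varphi(x)]=\Psi([a,x])-\Theta([a,x])=0 .
\]
So $\Psi(a)-\Theta(a)$ commutes with $C$, and is therefore central in
$B=C\times D$.

(iii) We use a square-zero extension, as in \cite{BKZ}. The split null extension
$A'=A\oplus M$ satisfies $(*)$, and $L_{A'}=L\oplus[A,M]$. A Lie derivation
$d\colon L\to M$ takes values in $[A,M]$, since $L$ is perfect. So
$x+m\mapsto x+m+d(x)$ is an automorphism of $L_{A'}$. Let $\psi_1-\psi_2$ be its
standard extension. The homomorphisms $A'\times A'^{\op}\to A'/M$ induced by
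$(a,b)\mapsto\psi_1(a)+\psi_2(b)$ and by $(a,b)\mapsto a$ agree on
$\theta(L_{A'})$. By \eqref{onto} they are equal. Thus the idempotent
$\psi_2(1)$ lies in $M$, so $\psi_2=0$. Also $\psi_1(a)=a+\tilde d(a)$ for
$a\in A$, with $\tilde d(a)\in M$. Then $\tilde d$ is a derivation extending $d$.
It is unique because $L$ generates $A$.
\end{proof}

The following examples use the fact that a standard map satisfies
$\Theta(x)\Theta(y)=\psi_1(xy)+\psi_2(yx)$.

\subsection*{Two-dimensional representations must be excluded}
The ring $A=M_2(\mathbb F_2)$ has no one-dimensional representation. The Lie
ring $[A,A]$ has basis $e_{12},e_{21},1$. It has an automorphism that fixes
$e_{21}$ and $1$ and sends $e_{12}$ to $e_{12}+1$. This has no standard
extension, since $(e_{12}+1)^2\ne0$. Examples of the form $M_2(R)$ in
characteristic $\ne2$ are given in \cite[Section 5]{BKZ}.

\subsection*{The identity element is needed}
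Let $R\subset M_4(\mathbb F_2)$ consist of the matrices with zero last row. It is
generated as an ideal by its corner $M_3(\mathbb F_2)$, so it has no nonzero
homomorphism into any $M_2(K)$. It is a Peirce ring for the partition
$\{1\},\{2\},\{3,4\}$, and $[R,R]$ consists of its elements of trace zero. For
$X=(X_{ij})\in[R,R]$ put $c(X)=X_{12}e_{34}+X_{13}e_{24}$. Comparing entries
gives $c([X,Y])=Xc(Y)-Yc(X)$. Hence $\varphi(X)=X+c(X)$ is an automorphism of
$[R,R]$. It has no standard extension, since
$\varphi(e_{12})\varphi(e_{13})=e_{14}\ne0$.

\end{document}
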